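\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Lower bounds for nonsymmetric heat kernels]{On polynomial lower bounds for nonsymmetric heat kernels on hyperbolic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mu$ be a finitely supported, admissible and aperiodic probability measure on a hyperbolic group, not necessarily symmetric, and let $\rho$ be its spectral radius. We prove that the averages of $\rho^{-n}\mu^{*n}(e)$ over dyadic intervals decay at most polynomially, and that $\rho^{-n}\mu^{*n}(e)\geq n^{-C\log n}$ for all large $n$. This solves, in time-averaged form, a problem raised by Gou\"ezel and Lalley. Both bounds are cases of one estimate for the maximal diagonal value of an arbitrary uniformly elliptic kernel on a Gromov hyperbolic space, which covers heat kernels of operators with a drift. In this generality the estimate is optimal for every length of the time interval. Moreover, its validity on a Cayley graph characterizes hyperbolicity.

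\medskip
\noindent 2020 {\em Mathematics Subject Classification.} Primary 60B15; Secondary 20F67, 35K08, 60J10.
\end{abstract}

\maketitle

\section{Introduction}\label{sec_int}
Let $\Gamma$ be a finitely generated group with identity $e$, and let $\mu$ be a finitely supported probability measure on $\Gamma$. Assume that $\mu$ is {\em admissible}, that is, its support generates $\Gamma$ as a semigroup. The {\em heat kernel} of the corresponding random walk is $p_n(x,y):=\mu^{*n}(x^{-1}y)$. We assume also that the walk is {\em aperiodic}, so that $p_n(e,e)>0$ for all large $n$. Its {\em spectral radius} is
\begin{equation}\label{eq_rho}
\rho:=\lim_{n\to\infty}p_n(e,e)^{1/n}.
\end{equation}
The sequence $\rho^{-n}p_n(e,e)$ is bounded by $1$, and by \eqref{eq_rho} it decays slower than any exponential.

The purpose of this paper is to find out how fast it can decay when the underlying space is hyperbolic. Our starting point is the following problem, with which Gou\"ezel and Lalley end the introduction of \cite{GL}.

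\begin{problem}[cf. \cite{GL}]\label{prob}
Let $\Gamma$ be a hyperbolic group. Prove polynomial bounds for $\rho^{-n}p_n(e,e)$ without assuming that $\mu$ is symmetric.
\end{problem}

On a nonamenable group the sequence $\rho^{-n}p_n(e,e)$ is summable, by a theorem of Guivarc'h (see \cite[Chapter~II]{W}). So its averages obey a polynomial upper bound, and we are concerned with the lower bound. Such a bound means that the Green function has a singularity of finite order at its radius of convergence. It also gives a rate in \eqref{eq_rho}.

The symmetric case is well understood. The local limit theorem $p_n(e,e)\sim C\rho^nn^{-3/2}$ was proved for cocompact Fuchsian groups by Gou\"ezel and Lalley \cite{GL}, and for all nonelementary hyperbolic groups by Gou\"ezel \cite{G1,G2}. For Brownian motion on the universal cover of a compact negatively curved manifold it is due to Ledrappier and Lim \cite{LL}. The weaker bound $p_n(e,e)\geq c\rho^nn^{-3}$ follows quickly from the rapid decay property \cite{GL}. That argument uses the fact that $\rho$ is the norm of the convolution operator on $\ell^2(\Gamma)$, which is in general false without symmetry.

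Much less is known in the nonsymmetric case. Lalley \cite{L} proved the local limit theorem on free groups, where the Green function is algebraic. For cocompact Fuchsian groups, Gou\"ezel \cite[Theorem~3.1 and Appendix~A]{G1} used planarity to determine the singularity of the Green function, which controls $\rho^{-n}p_n(e,e)$ on the average. For a general walk on a general hyperbolic group we know of no published lower bound beyond the one contained in \eqref{eq_rho}.

We prove in Theorem~\ref{thm_group} that, on every hyperbolic group, the averages of $\rho^{-n}p_n(e,e)$ over $N\leq n<2N$ are at least $N^{-C}$. This solves the time-averaged form of Problem~\ref{prob}. At a prescribed time $n$ we obtain $n^{-C\log n}$, and so we fall short of a polynomial bound for each individual $n$.

The proof does not use the group. It applies to every uniformly elliptic kernel on a Gromov hyperbolic space and to time intervals of any length (Theorem~\ref{main}). For this class our answer is complete. Theorem~\ref{thm_sharp} shows that the estimate is optimal for each length of the interval, and in particular that the factor $\log n$ in the exponent cannot be removed. Theorem~\ref{thm_converse} shows that on a nonhyperbolic Cayley graph there is no bound of this kind at all.

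Our method loosely resembles the proof of the {\em $3k$-inequality} by Ganguly and Pinchover \cite{GP}. They split a time convolution of heat kernels at half of the total time, move the space variables to the diagonal by a Harnack inequality, and close the estimate by a doubling condition. An iteration then shows that a small potential can be subtracted from the operator, an idea that we also use. In \cite{GP} the kernel is symmetric, and the compact support of the potential keeps the splitting point in a bounded set. Here the potential is constant, and hyperbolicity takes the place of compactness: a closed trajectory of duration $n$ can be split into two comparable parts by a chord of length $O(\log n)$. We impose the doubling condition on a trial majorant $n^{-B}$ instead of on the kernel. If the normalized kernel stayed below this majorant throughout one long interval, the iteration would show that it decays exponentially, which is impossible.

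The existence of logarithmic chords goes back to Gromov's approximation by trees \cite{Gr,GH}. Cutting and triangulating closed curves along them is a familiar device in geometric group theory; see Olshanskii \cite{O} and Gilman \cite{Gi}. The iteration is a form of approximate subadditivity in the spirit of de Bruijn and Erd\H{o}s \cite{BE}.

The plan of the paper is the following. Section~\ref{sec_setting} contains the definitions and the main statements, and Section~\ref{sec_prep} three preparatory lemmas. The lower bounds are proved in Section~\ref{sec_proof}. In Section~\ref{sec_sharp} we construct the example which shows their optimality, and in Section~\ref{sec_converse} we show that hyperbolicity is necessary. Section~\ref{sec_concl} gives conditions for a polynomial bound at every time, examples, and open problems.

\section{The setting and the main results}\label{sec_setting}
Let $(X,d)$ be a separable metric space with a $\sigma$-finite Borel measure $\mathrm{d}x$. Closed balls are denoted by $B(x,r)$. Graphs and groups always carry the graph distance and the counting measure. Set
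\[
(x|y)_o:=\tfrac12\big(d(o,x)+d(o,y)-d(x,y)\big).
\]
The space $X$ is {\em $\delta$-hyperbolic} if
\begin{equation}\label{eq_hyp}
(x|z)_o\geq\min\{(x|y)_o,(y|z)_o\}-\delta\qquad\forall\,o,x,y,z\in X.
\end{equation}
For a Borel function $k\geq0$ on $X\times X$, its iterated kernels are
\[
k_1:=k,\qquad k_{n+1}(x,y):=\int_Xk_n(x,z)k(z,y)\dd z.
\]
Under an integral sign, $k_0$ stands for the identity operator.

\begin{definition}\label{def_ue}
The kernel $k$ is {\em uniformly elliptic} if it has the following properties.
\begin{enumerate}
\item We have $\sup_x\int_Xk(x,y)\dd y<\infty$, and for every $A>0$ there is $C_A$ such that $k(x,y)\leq C_A\e^{-Ad(x,y)}$ for all $x,y\in X$.
\item There are $J_0,\ell\geq1$ and $0<\kappa\leq1$ such that the kernel $K:=k\mathbf{1}_{\{d\leq J_0\}}$ satisfies
\begin{equation}\label{eq_chain}
K_n(x,y)\geq\kappa^n\qquad\mbox{whenever } n\geq\ell\big(1+d(x,y)\big).
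\end{equation}
\end{enumerate}
\end{definition}

We do not assume that $k$ is symmetric, Markovian, or invariant under a group. By Lemma~\ref{lem_trunc} below, the {\em spectral radius}
\[
\rho=\rho(k):=\lim_{n\to\infty}k_n(x,x)^{1/n}
\]
exists and does not depend on $x$. The letters $c,C$ denote positive constants that may change from one occurrence to the next.

We can now state the main result.

\begin{theorem}\label{main}
Let $k$ be a uniformly elliptic kernel on a $\delta$-hyperbolic space $X$. There exist $C$ and $N_0$, depending only on $\delta$ and on the constants in Definition~\ref{def_ue}, such that for all integers $N\geq N_0$ and $1\leq H\leq N$,
\begin{equation}\label{eq_main}
\max_{N\leq n<N+H}\ \sup_{x\in X}\ \rho^{-n}k_n(x,x)\geq N^{-C\log(2N/H)}.
\end{equation}
\end{theorem}

For a random walk on a group the supremum over $x$ is superfluous. The choices $H=N$ and $H=1$ give the following.

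\begin{theorem}\label{thm_group}
Let $\mu$ be a finitely supported, admissible and aperiodic probability measure on a hyperbolic group. There exists $C>0$ such that:
\begin{enumerate}
\item For all large $N$,
\[
\frac1N\sum_{N\leq n<2N}\rho^{-n}p_n(e,e)\geq N^{-C}.
\]
\item For all large $n$, we have $p_n(e,e)\geq\rho^n\,n^{-C\log n}$.
\item Some derivative of the Green function $r\mapsto\sum_nr^np_n(e,e)$ is unbounded on $[0,1/\rho)$.
\end{enumerate}
The same is true if, instead of having finite support, $\mu$ has exponential moments of all orders.
\end{theorem}

\begin{remark}
Aperiodicity is only a convenience. If $\mu$ has period $m$, then $\mu^{*m}$ is admissible and aperiodic on a subgroup of index $m$, and this subgroup is again hyperbolic.
\end{remark}

The next theorem shows that the right-hand side of \eqref{eq_main} has the correct form for every $H$.

\begin{theorem}\label{thm_sharp}
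There exist a hyperbolic graph $X$ of bounded degree, a uniformly elliptic nearest neighbour Markov kernel $p$ on $X$ with $\rho(p)=1$, and integers $N_j\to\infty$, such that for $N=N_j$ and all $1\leq H\leq N$,
\[
\max_{N\leq n<N+H}\ \sup_{x\in X}\ p_n(x,x)\leq N^{C-c\log(N/H)}.
\]
In particular, $\sup_xp_n(x,x)$ has no polynomial lower bound.
\end{theorem}

Finally, we have a converse to Theorem~\ref{main}.

\begin{theorem}\label{thm_converse}
Let $X$ be a Cayley graph of a finitely generated group that is not hyperbolic, and let $\alpha_n>0$ tend to $0$. There exist a uniformly elliptic nearest neighbour kernel $k$ on $X$ with $\rho(k)=1$, and integers $N_j\to\infty$, such that
\[
\sup_{x\in X}k_n(x,x)\leq\e^{-\alpha_nn}\qquad\mbox{whenever } N_j\leq n\leq2N_j.
\]
Hence, a finitely generated group is hyperbolic if and only if the conclusion of Theorem~\ref{main} holds for every uniformly elliptic kernel on its Cayley graph.
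\end{theorem}

\begin{remark}
The kernels in the last two theorems are not those of random walks on groups. So Theorem~\ref{thm_sharp} does not exclude a polynomial bound in part (2) of Theorem~\ref{thm_group}. It shows that a proof of such a bound would have to use the invariance of the kernel.
\end{remark}

\section{Preparatory results}\label{sec_prep}
In this section $k$ is a uniformly elliptic kernel. We first reduce matters to kernels of finite range, keeping track of the dependence on the range. For $J\geq J_0$ let $K:=k\mathbf{1}_{\{d\leq J\}}$. Then \eqref{eq_chain} holds for $K$. The constants below do not depend on $J$.

The first part of the next lemma is the Harnack inequality that we need.

\begin{lemma}\label{lem_harnack}
\emph{(1)} If $a\geq1$ and $r\geq\ell(1+J+d(y,z))$, then
\[
K_a(y,z)\leq C^rK_{a+r}(y,y).
\]
\emph{(2)} The limit $\rho_J:=\lim_nK_n(x,x)^{1/n}$ exists and does not depend on $x$. Moreover, $\kappa\leq\rho_J\leq C$, and
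\begin{equation}\label{eq_apriori}
K_n(x,x)\leq C^J\rho_J^n\qquad\forall\,x\in X,\ n\geq1.
\end{equation}
\end{lemma}

\begin{proof}
(1) Since $K$ is bounded and has range $J$, estimate \eqref{eq_chain} gives
\[
K_a(y,z)\leq C\int_{B(z,J)}K_{a-1}(y,u)\dd u\leq C\kappa^{-r-1}\int_XK_{a-1}(y,u)K_{r+1}(u,y)\dd u.
\]

(2) Let $v:=\lceil\ell(1+2J)\rceil$. In the same way,
\[
K_a(x,x)K_b(x,x)\leq C\iint_{B(x,J)^2}K_{a-1}(x,y)K_{b-1}(z,x)\dd y\dd z\leq\Lambda K_{a+b+v}(x,x),
\]
where $\Lambda:=C\kappa^{-v-2}$. So the sequence $\Lambda^{-1}K_{n-v}(x,x)$, $n>v$, is supermultiplicative, and it is positive for large $n$. By Fekete's lemma the limit $\rho_J$ exists, and $K_n(x,x)\leq\Lambda\rho_J^{n+v}$. Definition~\ref{def_ue} gives $\kappa\leq\rho_J\leq C$, and \eqref{eq_apriori} follows. Finally, if $n\geq3$ and $r\geq\ell(1+J+d(x,x'))$, then
\[
K_n(x,x)\leq C\iint_{B(x,J)^2}K_{n-2}(y,z)\dd y\dd z\leq C\kappa^{-2r}K_{n-2+2r}(x',x').
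\]
Hence the limit does not depend on $x$.
\end{proof}

The long jumps form a small perturbation of $K$.

\begin{lemma}\label{lem_trunc}
The limit $\rho=\lim_nk_n(x,x)^{1/n}$ exists and does not depend on $x$, and
\[
\rho_J\leq\rho\leq\rho_J+C\e^{-4J}\qquad\forall\,J\geq J_0.
\]
\end{lemma}

\begin{proof}
For an integer $D>J$ let $n(D):=\lceil\ell(1+D)\rceil$. If $D-1<d(x,y)\leq D$, then
\[
k(x,y)\leq C_A\e^{-A(D-1)}\kappa^{-n(D)}K_{n(D)}(x,y)\leq C\e^{-4D}\rho_J^{-n(D)}K_{n(D)}(x,y),
\]
provided that $A$ is fixed large enough. Therefore $k\leq\sum_{j\geq1}a_jK_j$, with coefficients $a_j\geq0$ such that $\sum_ja_j\rho_J^j\leq\rho_J+C\e^{-4J}$. Iterating this inequality and using \eqref{eq_apriori}, we obtain
\[
K_n(x,x)\leq k_n(x,x)\leq C^J\big(\rho_J+C\e^{-4J}\big)^n.
\]
So, for each $J$, all limit points of $k_n(x,x)^{1/n}$ lie in $[\rho_J,\rho_J+C\e^{-4J}]$. The lemma follows.
\end{proof}

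Hyperbolicity enters the proof of Theorem~\ref{main} only through the following lemma.

\begin{lemma}[Chord lemma]\label{lem_chord}
Let $X$ be $\delta$-hyperbolic. Let $x_0,x_1,\dots,x_L=x_0$ satisfy $d(x_t,x_{t+1})\leq J$ for all $t$, and let $2\leq\Delta\leq L$. Then there exist $0\leq i<j\leq L$ such that
\[
\Delta/2<j-i\leq\Delta\qquad\mbox{and}\qquad d(x_i,x_j)\leq3J+2\delta\lceil\log_2L\rceil.
\]
\end{lemma}

\begin{proof}
Let $f(t):=d(x_0,x_t)$. Call an interval of integers $[i,j]$ {\em balanced} if
\[
\max\{f(i),f(j)\}\leq J+\min_{[i,j]}f.
\]
The interval $[0,L]$ is balanced. Let $[i,j]$ be balanced, with $j-i\geq2$. If $f$ attains its minimum over $[i,j]$ at an interior point $t$, then both $[i,t]$ and $[t,j]$ are balanced. If it attains it at $i$ (respectively, at $j$), then $[i+1,j]$ (respectively, $[i,j-1]$) is balanced. In all cases, $[i,j]$ contains a strictly shorter balanced interval of at least half its length. By repeating this, we reach a balanced interval with $\Delta/2<j-i\leq\Delta$.

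Let $m:=\min_{[i,j]}f$. Then $(x_t|x_{t+1})_{x_0}\geq m-J/2$ for $i\leq t<j$. Applying \eqref{eq_hyp} along a dyadic subdivision of $[i,j]$, we get
\[
(x_i|x_j)_{x_0}\geq m-J/2-\delta\lceil\log_2L\rceil.
\]
Since $d(x_i,x_j)=f(i)+f(j)-2(x_i|x_j)_{x_0}$, the lemma is proved.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec_proof}
Let $X$ and $k$ be as in Theorem~\ref{main}. For $J\geq J_0$ define
\[
Q:=\rho_J^{-1}K,\qquad q_n:=\sup_{x\in X}Q_n(x,x).
\]
Since $\kappa\leq\rho_J\leq C$, estimate \eqref{eq_chain} and Lemma~\ref{lem_harnack} hold for $Q$, with other constants. In particular,
\begin{equation}\label{eq_q}
q_n\leq C^J\qquad\mbox{and}\qquad\lim_{n\to\infty}q_n^{1/n}=1.
\end{equation}
The theorem rests on the following proposition, which plays the part of the $3k$-inequality.

\begin{proposition}\label{mainprop}
There are constants $C_1\geq2\ell$ and $C_2>0$, independent of $J$, with the following property. Let $L\geq\e^J$, let $2\leq\Delta\leq L$, and let $W=W(L):=\lceil C_1\log L\rceil$. Then
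\begin{equation}\label{eq_key}
q_L\leq L^{C_2}\max_{\Delta/2<a\leq\Delta}q_{a+W}\,q_{L-a+W}.
\end{equation}
\end{proposition}

\begin{proof}
Let $w:=3J+2\delta\lceil\log_2L\rceil$. As $1\leq J\leq\log L$, we can choose $C_1$ so that $W\geq\ell(1+J+w)$. Write $Q_L(x,x)$ as an integral over closed sequences based at $x$. By Lemma~\ref{lem_chord},
\[
Q_L(x,x)\leq\sum_{\substack{0\leq i<j\leq L\\ \Delta/2<j-i\leq\Delta}}\ \iint_{\{d(y,z)\leq w\}}Q_i(x,y)\,Q_{j-i}(y,z)\,Q_{L-j}(z,x)\dd y\dd z.
\]
Fix $i,j$, and let $a:=j-i$. If $d(y,z)\leq w$, then Lemma~\ref{lem_harnack} and \eqref{eq_chain} give
\[
Q_a(y,z)\leq C^Wq_{a+W}\qquad\mbox{and}\qquad1\leq C^WQ_W(y,z).
\]
Hence, the double integral is at most
\[
C^{2W}q_{a+W}\iint Q_i(x,y)Q_W(y,z)Q_{L-j}(z,x)\dd y\dd z\leq C^{2W}q_{a+W}\,q_{L-a+W}.
\]
There are at most $L^2$ pairs $(i,j)$, and $C^{2W}$ is bounded by a fixed power of $L$.
\end{proof}

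\begin{proof}[Proof of Theorem~\ref{main}]
Let $N$ be large, and set
\[
J:=\tfrac12\log N,\qquad W_0:=W(4N),\qquad M:=N-5W_0.
\]
Then $M\geq\e^J$, so Proposition~\ref{mainprop} applies to all $L\geq M$. We proceed in three steps.

\medskip

{\bf Step 1:} Let $B:=2C_2$. We claim that
\begin{equation}\label{eq_window}
q_L\geq L^{-B}\qquad\mbox{for some } L\in[M,4M].
\end{equation}
Suppose not. Then there is $\eps>0$ such that
\begin{equation}\label{eq_majorant}
q_L\leq L^{-B}\e^{-\eps L}
\end{equation}
for all $L\in[M,4M]$. We show by induction that \eqref{eq_majorant} holds for all $L\geq M$. Let $L>4M$, and apply \eqref{eq_key} with $\Delta=L/2$. The two indices $a+W$ and $L-a+W$ lie strictly between $L/4$ and $L$, and their sum is at least $L$. Consequently,
\[
q_L\leq L^{C_2}(L/4)^{-2B}\e^{-\eps L}=(256/L)^{C_2}L^{-B}\e^{-\eps L}\leq L^{-B}\e^{-\eps L}.
\]
So $q_L$ decays exponentially. This contradicts \eqref{eq_q}, and \eqref{eq_window} is proved.

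\medskip

{\bf Step 2:} We now move the time $L$ towards $M$. Suppose that $L\in[M,4M]$ and
\[
\Delta:=L-M>\max\{H,4W_0\}.
\]
Apply \eqref{eq_key} with this $\Delta$, and use the bound $q_{a+W}\leq C^J\leq N^C$. We obtain a time $L':=L-a+W(L)$ such that
\[
q_{L'}\geq N^{-C}q_L\qquad\mbox{and}\qquad0\leq L'-M\leq\Delta/2+W_0\leq3\Delta/4.
\]
Start from the time given by \eqref{eq_window}, for which $\Delta\leq3N$. After at most $C\log(2N/H)$ such moves, we arrive at a time $L$ with
\begin{equation}\label{eq_near}
0\leq L-M\leq\max\{H,4W_0\}\qquad\mbox{and}\qquad q_L\geq N^{-C\log(2N/H)}.
\end{equation}

\medskip

{\bf Step 3:} Let $r:=\max\{W_0,N-L\}$ and $n:=L+r$. Then $W_0\leq r\leq5W_0$. If $L-M\leq4W_0$, then $n=N$. Otherwise, $r=W_0$ and $4W_0<L-M\leq H$, so that $N<n<N+H$. By Lemma~\ref{lem_harnack} with $y=z$, and by \eqref{eq_near},
\[
q_n\geq C^{-r}q_L\geq N^{-C\log(2N/H)}.
\]
Finally, Lemma~\ref{lem_trunc} gives $(\rho_J/\rho)^n\geq(1-CN^{-2})^{2N}\geq1/2$. Since $k_n\geq K_n$, we conclude that $\sup_x\rho^{-n}k_n(x,x)\geq q_n/2$, and \eqref{eq_main} follows.
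\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_group}]
The kernel $k(x,y):=\mu(x^{-1}y)$ satisfies condition (1) of Definition~\ref{def_ue}. The restriction $\nu$ of $\mu$ to a large ball $B(e,J_0)$ is admissible and aperiodic. So there are $\ell\in\mathbb{N}$ and $0<\kappa\leq1$ such that $\nu^{*m}(s)\geq\kappa$ for all $s\in B(e,1)$ and $\ell\leq m<2\ell$. Any $n\geq\ell(1+d(x,y))$ is a sum of more than $d(x,y)$ integers from $[\ell,2\ell)$, and this implies \eqref{eq_chain}.

Assertions (1) and (2) now follow from Theorem~\ref{main}, with $H=N$ and $H=1$, respectively. By (1), the series $\sum_nn^m\rho^{-n}p_n(e,e)$ diverges for large $m$, which gives (3).
\end{proof}

\section{Folded tilings and the proof of Theorem~\ref{thm_sharp}}\label{sec_sharp}
Step~2 above uses about $\log(N/H)$ chords, and pays a power of $N$ for each. We now construct a chain for which this cannot be avoided. The chain drifts along the boundary of a thick binary tree, and it can return only by cutting across branches. Each cut is expensive, and it saves a time which is close to a power of $2$, in suitable units. A return at a time whose binary digits alternate therefore needs many cuts.

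\subsection{The graph}
For $j\geq1$ let $h_j:=100^j$. Let $T_j$ be the complete rooted binary tree of depth $4h_j$, with each edge subdivided into $h_j$ edges. It has $E_j:=h_j(2^{4h_j+1}-2)$ edges. Let $\gamma_j(0),\dots,\gamma_j(2E_j)$ be its contour walk, which starts and ends at the root and crosses each edge twice. Extend $\gamma_j$ to $\Z$ with period $2E_j+1$. Define
\[
s_0:=1,\qquad s_{k+1}:=
\begin{cases}
(2E_j+1)s_k&\mbox{if } k=h_j\mbox{ for some } j,\\
2s_k&\mbox{otherwise.}
\end{cases}
\]
Since $2E_j+1\leq h_j2^{4h_j+2}$, we have
\begin{equation}\label{eq_s}
s_{h_j}\leq2^{1.06h_j}\qquad\mbox{and}\qquad s_{k+1}\leq2^{6k}\quad(k\geq1).
\end{equation}

The vertices of $X$ are the pairs $x=(i,k)$ with $k\geq0$ and $i\in s_k\Z$. We call $i=i(x)$ the {\em position} and $k=k(x)$ the {\em level} of $x$. There are three kinds of edges:
\begin{enumerate}
\item {\em horizontal} edges, joining $(i,k)$ and $(i+s_k,k)$;
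\item {\em vertical} edges, joining $(i,k)$ and $(i,k-1)$, for $k\geq1$;
\item {\em cross} edges at each level $k=h_j$, joining $(as_k,k)$ and $(bs_k,k)$ whenever $a\neq b$, $\lfloor a/(2E_j+1)\rfloor=\lfloor b/(2E_j+1)\rfloor$, and $\gamma_j(a)=\gamma_j(b)$.
\end{enumerate}
The degrees are at most $6$. A step from level $k$ changes the position by at most $s_{k+1}$.

\begin{lemma}\label{lem_Xhyp}
The graph $X$ is hyperbolic.
\end{lemma}

\begin{proof}
The horizontal and vertical edges tile a half-plane by rectangles. Each rectangle has one top edge. It has two bottom edges, unless its bottom lies at a level $h_j$, where it has $2E_j+1$ of them. In each rectangle of the latter kind, glue the first $2E_j$ bottom edges in pairs, as prescribed by the contour walk. The pairing is noncrossing, so we get a new tiling of a half-plane. Its graph $X'$ is quasi-isometric to $X$, since the identified vertices are exactly those joined by cross edges. Its faces are pentagons, with two bottom edges, and quadrilaterals, with one bottom edge.

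Suppose that a simple closed path of length $L$ in $X'$ encloses $A_5$ pentagons and $A_4$ quadrilaterals. Each bottom edge of an enclosed face either lies on the path or is the top edge of an enclosed face. Thus $2A_5+A_4\leq L+A_5+A_4$. The face below a quadrilateral is a pentagon, so $A_4\leq L+A_5$. Hence $A_4+A_5\leq3L$. It follows that every closed path of length $L$ can be filled with at most $3L$ faces. A connected graph with such a linear isoperimetric inequality, for faces of bounded length, is hyperbolic \cite[Theorem~III.H.2.9]{BH}.
\end{proof}

\subsection{The chain}
Let $\theta:=2^{12}$ and $\eps:=2^{-16}$. From a vertex of level $k\geq1$, the chain $(Y_t)$ moves down with probability $1/4$, moves to each other neighbour with probability $\eps$, and otherwise stays put. Then
\begin{equation}\label{eq_drift}
\E_x\,\theta^{k(Y_1)}\leq\tfrac78\,\theta^{k(x)},\qquad\E_x\,k(Y_1)\leq k(x)-\tfrac15\qquad\mbox{if } k(x)\geq1.
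\end{equation}
Let $\tau\geq0$ be the hitting time of level $0$. By \eqref{eq_drift}, we have $\E_x\tau\leq5k(x)$, and the expected number of visits to level $l$ before time $\tau$ is at most $8\theta^{k(x)-l}$. In view of \eqref{eq_s}, the function
\[
\Phi(x):=\E_x\big[i(Y_\tau)-\tau/4\big]
\]
is well defined, and
\[
|\Phi(i,1)-i|\leq\tfrac54+8\sum_{l\geq1}\theta^{1-l}2^{6l}<2^{10}.
\]

From $(i,0)$, the chain moves to $(i+1,0)$ with probability
\[
\tfrac14+\eps\quad\mbox{if $i$ is odd},\qquad\quad\tfrac14+\eps-\eps\big(\Phi(i,1)-i\big)\quad\mbox{if $i$ is even}.
\]
It moves to each other neighbour with probability $\eps$, and otherwise stays put. This completes the definition of the kernel $p$. We have $p(x,y)\geq\eps$ whenever $d(x,y)\leq1$, so $p$ is uniformly elliptic. The probabilities at level $0$ were chosen so that
\begin{equation}\label{eq_mart}
\E_x\Phi(Y_1)=\Phi(x)+\tfrac14\qquad\forall\,x\in X.
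\end{equation}

\begin{lemma}\label{lem_rho1}
We have $\rho(p)=1$.
\end{lemma}

\begin{proof}
Clearly $\rho(p)\leq1$. Let $o:=(0,0)$, $h:=h_j$ and $n:=2^h$. By \eqref{eq_drift} and induction, $\E_o\theta^{k(Y_t)}\leq2$ for all $t$. So, with probability at least $1/2$, the chain stays below level $h$ up to time $n$. In that case $|i(Y_n)|\leq ns_h<s_{h+1}$.

From level $k$ one can reach level $k+1$, with the position rounded down to a multiple of $s_{k+1}$, in at most two steps, unless $k$ is one of the levels with cross edges. At such a level, $Ck^2$ steps suffice, by following the tree to its root. Thus $Y_n$ is within distance $Ch^2$ of $(0,h+1)$ or of $(-s_{h+1},h+1)$, and so $d(Y_n,o)\leq Ch^2$. Hence $p_{n+Ch^2}(o,o)\geq\eps^{Ch^2}/2$ for a suitable integer $C$. Now let $j\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_sharp}]
Fix a large $j$, and write
\[
h:=h_j,\qquad s:=s_h,\qquad U:=hs,\qquad S:=s_{h+1}=2^{4h+2}U+O(U).
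\]
Define
\[
N=N_j:=4U\cdot\frac{2^{4h}-1}{3}.
\]
By \eqref{eq_s}, we have $2^{4h}\leq N\leq2^{5.2h}$. Let $1\leq H\leq N$ and $N\leq n<N+H$, and start the chain at an arbitrary vertex $x$. Call a step {\em high} if it starts at a level $k\geq h/2$, and {\em low} otherwise. Let $Z$ be the number of high steps among the first $n$.

\medskip

{\bf Step 1:} We show that high steps are expensive. Let $g(y):=1+\theta^{k(y)-h/2}$. By \eqref{eq_drift}, the ratio $\E_yg(Y_1)/g(y)$ is at most $15/16$ if $k(y)\geq h/2$, and at most $1$ if $1\leq k(y)<h/2$. At level $0$ it is at most $1+\theta^{-h/2}$. Since $n\leq\theta^{h/2}$, it follows that
\[
\E_x\big[(16/15)^Zg(Y_n)\big]\leq(1+\theta^{-h/2})^ng(x)\leq3g(x).
\]
Therefore,
\begin{equation}\label{eq_Z}
\PP_x(Y_n=x,\ Z\geq z)\leq3(15/16)^z\qquad\forall\,z\in\mathbb{R}.
\end{equation}

\medskip

{\bf Step 2:} We estimate the displacement due to the low steps. A step from a level below $h$ changes the position by at most $s$. Hence, for $k(y)\leq h/2$,
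\begin{equation}\label{eq_corr}
|\Phi(y)-i(y)|\leq5k(y)(s+1)+8\sum_{l\geq h}\theta^{k(y)-l}2^{6l}\leq CU.
\end{equation}
Let $\Sigma$ be the sum of $\Phi(Y_{t+1})-\Phi(Y_t)-1/4$ over the low steps with $t<n$. By \eqref{eq_mart} and \eqref{eq_corr}, it is a sum of martingale differences bounded by $CU$. Azuma's inequality gives
\begin{equation}\label{eq_azuma}
\PP_x\big(|\Sigma|>Uh\sqrt n\big)\leq2\e^{-ch^2}.
\end{equation}
From now on, consider a trajectory with
\begin{equation}\label{eq_good}
Y_n=x,\qquad Z\leq h^2,\qquad|\Sigma|\leq Uh\sqrt n.
\end{equation}
The low steps form at most $Z+1$ intervals of time. So, by \eqref{eq_corr}, their total displacement is
\begin{equation}\label{eq_low}
n/4+O\big(Uh\sqrt n\big).
\end{equation}

\medskip

{\bf Step 3:} We turn to the high steps. Going from left to right, cover the cross steps at level $h$ by $m$ nonoverlapping time intervals of duration at most $h/4$. We do this so that each interval begins and ends with such a step, and the initial times are at least $h/4$ apart. The $h/4$ steps that follow an initial time are all high. Therefore,
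\begin{equation}\label{eq_m}
m\leq4Z/h+1.
\end{equation}
A high step outside these intervals changes the position either by at most $s$, or by a multiple of $S$.

The map $\pi(i,k):=\gamma_j(\lfloor i/s\rfloor)$ from $X$ to $T_j$ is $1$-Lipschitz, as one checks on each kind of edge. Let $(as,h)$ and $(bs,h)$ be the states at the two ends of one of our intervals. Then $\gamma_j(a)$ and $\gamma_j(b)$ are at distance at most $h/4$. So both lie at distance less than $h$ from one vertex $v$ of the unsubdivided tree. Modulo the period of $\gamma_j$, both $a$ and $b$ are then within $h$ of visits of the contour walk to $v$. There is one such visit if $v$ is a leaf. Otherwise there are three, spaced $2h(2^r-1)$ apart, where $r\leq4h$ is the number of generations below $v$. Hence, the displacement over the interval satisfies
\[
(b-a)s\equiv\sigma2^{l}U+O(U)\pmod S,\qquad\sigma\in\{0,\pm1\},\quad0\leq l\leq4h+2.
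\]

\medskip

{\bf Step 4:} The total displacement is zero. By \eqref{eq_low} and Step~3, there is an integer $\nu$ such that
\[
\frac n4=U\sum_{t=1}^m\sigma_t2^{l_t}+\nu S+O\big(Uh\sqrt n\big),\qquad\sigma_t\in\{0,\pm1\},\quad0\leq l_t\leq4h+2.
\]
This identity forces $|\nu|\leq C(m+1)\leq Ch$. Therefore, the integer
\[
\xi:=\sum_{t=1}^m\sigma_t2^{l_t}+\nu2^{4h+2}
\]
satisfies $|\xi-n/(4U)|\leq Ch\sqrt n\leq2^{3h}$. With $u:=\min\{h,\lfloor\log_2(N/H)\rfloor\}$, we obtain
\begin{equation}\label{eq_digits}
\Big|\xi-\frac{2^{4h}-1}{3}\Big|\leq2^{3h}+2^{4h}\frac HN\leq2^{4h-u+1}.
\end{equation}

Count the changes between consecutive binary digits of $\xi$ modulo $2^{4h}$. Adding or subtracting a power of $2$ flips one block of consecutive digits, so there are at most $2m$ changes. On the other hand, the digits of $(2^{4h}-1)/3$ alternate, so a carry or a borrow cannot propagate through more than two of them. By \eqref{eq_digits}, there are at least $u-C$ changes. Thus $2m\geq u-C$, and \eqref{eq_m} shows that every trajectory satisfying \eqref{eq_good} has $Z\geq h(u-C)/8$.

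Combining this with \eqref{eq_Z} and \eqref{eq_azuma}, we arrive at
\[
p_n(x,x)\leq C\e^{-ch^2}+C\e^{-ch(u-C)}.
\]
Since $h$ is comparable to $\log N$, and $h\geq u\geq\frac16\log_2(N/H)-1$, the right-hand side is at most $N^{C-c\log(N/H)}$. Together with Lemmas~\ref{lem_Xhyp} and \ref{lem_rho1}, this proves the theorem.
\end{proof}

\section{Necessity of hyperbolicity}\label{sec_converse}
We use the following result of Hume and Mackay \cite[Proposition~5.1]{HM}. {\em A connected graph that is not hyperbolic contains arbitrarily long simple cycles $\mathcal{C}$ such that the distance along $\mathcal{C}$ between any two of its vertices is at most $18$ times their distance in the graph.} We call such cycles {\em undistorted}, and we fix an orientation on each of them.

\begin{lemma}\label{lem_cycle}
Let $\mathcal{C}$ be an undistorted cycle of length greater than $18n$. Then any closed path with $n$ steps has at least $n/19$ steps that are not forward steps along $\mathcal{C}$.
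\end{lemma}

\begin{proof}
Let $f$ be the number of forward steps. We may assume that $f\geq1$. Replace each maximal stretch of other steps by the shorter arc of $\mathcal{C}$ with the same endpoints. These arcs have total length at most $18(n-f)$. The resulting closed path is too short to wind around $\mathcal{C}$, so it has as many backward as forward steps. Hence $f\leq18(n-f)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_converse}]
Let $D$ be the degree of $X$, let $\eps:=(2D+2)^{-19}$, and let $r_j:=1-2^{-j-1}$. Choose integers $N_0<N_1<\cdots$ such that $r_j^n\leq\e^{-\alpha_nn}$ for all $n\geq N_j$. For $j\geq1$, choose an undistorted cycle $\mathcal{C}_j$ of length greater than $36N_{j-1}$. After a translation, we may assume that it lies at distance greater than $2N_{j-1}$ from all the preceding cycles.

Let $k^{(0)}:=\eps\mathbf{1}_{\{d\leq1\}}$. Its spectral radius is at most $r_0$. We obtain $k^{(j)}$ from $k^{(j-1)}$ by giving the forward edges of $\mathcal{C}_j$ a weight $\beta\in[\eps,1]$ in place of $\eps$. The resulting spectral radius is continuous in $\beta$, because changing the entries of a kernel by factors in $[1/t,t]$ changes its spectral radius by such a factor. It is at most $r_{j-1}$ for $\beta=\eps$, and at least $1$ for $\beta=1$. So we can choose $\beta$ such that $\rho(k^{(j)})=r_j$.

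Let $k$ be the increasing limit of these kernels. It is uniformly elliptic. By supermultiplicativity, $k^{(j)}_n(x,x)\leq r_j^n$ for all $x$ and $n$. Hence $k_n(x,x)\leq1$, and $\rho(k)=1$.

Let $N_j\leq n\leq2N_j$. A closed path with $n$ steps based at $x$ lies in $B(x,N_j)$. If this ball meets no $\mathcal{C}_i$ with $i>j$, then $k_n(x,x)=k_n^{(j)}(x,x)\leq r_j^n$. Otherwise it meets exactly one of the cycles, and Lemma~\ref{lem_cycle} gives
\[
k_n(x,x)\leq(D+1)^n\eps^{n/19}=2^{-n}\leq r_j^n.
\]
This proves the first assertion. The second one follows by taking $\alpha_n=n^{-1/2}$ and using Theorem~\ref{main}.
\end{proof}

\section{Concluding remarks}\label{sec_concl}
We first describe two situations in which the polynomial bound holds at every time. We then give examples, and end with some questions.

\subsection{Polynomial bounds at every time}
Suppose that $k$ is symmetric. Then $\rho^{-2n}k_{2n}(x,x)$ is log-convex in $n$, by the Cauchy--Schwarz inequality, and its $n$th root tends to $1$. So it is nonincreasing. Theorem~\ref{main} then gives $\sup_xk_{2n}(x,x)\geq\rho^{2n}n^{-C}$ for all large $n$, without any homogeneity assumption.

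For a random walk on a hyperbolic group, let
\[
G(x,y):=\sum_{n\geq0}\rho^{-n}p_n(x,y),\qquad u_r:=\sum_{d(e,x)=r}G(e,x)G(x,e).
\]
If the group is nonelementary, the sequence $u_r$ is bounded \cite[Lemma~2.5]{G1}. The next result shows that a walk without a polynomial bound at every time must satisfy $\limsup_ru_r^{1/r}=1$.

\begin{proposition}
Let $\mu$ be a finitely supported, admissible and aperiodic probability measure on a hyperbolic group. If $u_r$ decays exponentially, then $p_N(e,e)\geq\rho^NN^{-C}$ for all large $N$.
\end{proposition}

\begin{proof}
Write $Q_n:=\rho^{-n}p_n$. By Theorem~\ref{main}, there are $B$, independent of $N$, and $L\in[N,2N)$ such that $Q_L(e,e)\geq2N^{-B}$. The closed paths at $e$ that leave $B(e,A\log N)$ have total $Q$-weight at most $\sum_{r>A\log N}u_r$. This is less than $N^{-B}$ if $A$ is large. With $W:=\lceil\ell(1+A\log N)\rceil$, we get
\[
N^{-B}\leq\sum_{d(e,x)\leq A\log N}Q_{N-W}(e,x)\,Q_{L-N+W}(x,e).
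\]
By Lemma~\ref{lem_harnack} and \eqref{eq_chain}, the last factor is at most $C^WQ_W(x,e)$. Hence $N^{-B}\leq C^WQ_N(e,e)$.
\end{proof}

\subsection{Examples}
\begin{example}[Operators with a drift]
Let $M$ be a complete, connected, noncompact Riemannian manifold with bounded curvature and positive injectivity radius, and assume that $M$ is Gromov hyperbolic. For instance, $M$ may be simply connected with pinched negative curvature. Let
\[
P:=-\Delta+b\cdot\nabla+V,
\]
where $b$ and $V$ are smooth and bounded. Let $k_P(x,y,t)$ be the minimal heat kernel of $P$, and let $\lambda_0$ be its generalized principal eigenvalue.

We use the following standard facts \cite{A,SC}. At time $1$, the kernel is at most $C\e^{-cd(x,y)^2}$, and it is at least $c$ when $d(x,y)\leq3$. Moreover, the local parabolic Harnack inequality holds with a uniform constant. By chaining unit balls along geodesics, we see that $k_P(\cdot,\cdot,1)$ is uniformly elliptic. Its spectral radius is $\e^{-\lambda_0}$ (see \cite[Remark~2.2]{GP}). The Harnack inequality lets us pass from integer to real times, and Theorem~\ref{main} gives, for large $T$,
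\[
\sup_{x\in M}\ \frac1T\int_T^{2T}\e^{\lambda_0t}k_P(x,x,t)\dd t\geq T^{-C},\qquad
\sup_{x\in M}\ \e^{\lambda_0T}k_P(x,x,T)\geq T^{-C\log T}.
\]
If $b=0$, then $\e^{\lambda_0t}k_P(x,x,t)$ is nonincreasing in $t$, and the second bound improves to $T^{-C}$.
\end{example}

\begin{example}[Approximation by balls]
Let $k$ be a uniformly elliptic kernel of range $J$ on a hyperbolic graph of bounded degree. Denote by $\rho(x,r)$ the Perron eigenvalue of its restriction to $B(x,r)$. Closed paths at $x$ with $n\leq2r/J$ steps stay in this ball, so $k_n(x,x)\leq\rho(x,r)^n$ for such $n$. Theorem~\ref{main} implies that, for large $r$,
\[
\rho\Big(1-\frac{C\log r}{r}\Big)\leq\sup_{x\in X}\rho(x,r)\leq\rho.
\]
\end{example}

\subsection{Open problems}
The following questions are left open by our results.
\begin{enumerate}
\item Does $p_n(e,e)\geq\rho^nn^{-C}$ hold at every large time, for each walk as in Theorem~\ref{thm_group}? Or can the behaviour in Theorem~\ref{thm_sharp} occur for an invariant kernel?
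\item Does part (1) of Theorem~\ref{thm_group} hold for nonsymmetric walks on a product of two free groups, or on a nonuniform lattice of rank one? By Theorem~\ref{thm_converse}, for those of these groups that are not hyperbolic a proof would have to use invariance.
\end{enumerate}

\begin{thebibliography}{99}
\bibitem{A} D.~G. Aronson, Non-negative solutions of linear parabolic equations, {\em Ann. Scuola Norm. Sup. Pisa} 22 (1968), 607--694.

\bibitem{BH} M.~R. Bridson and A. Haefliger, {\em Metric Spaces of Non-Positive Curvature}, Springer, Berlin, 1999.

\bibitem{BE} N.~G. de Bruijn and P. Erd\H{o}s, Some linear and some quadratic recursion formulas. II, {\em Indag. Math.} 14 (1952), 152--163.

\bibitem{GP} D. Ganguly and Y. Pinchover, On the equivalence of heat kernels of second-order parabolic operators, arXiv preprint, 2016.

\bibitem{GH} \'E. Ghys and P. de la Harpe (eds.), {\em Sur les groupes hyperboliques d'apr\`es Mikhael Gromov}, Birkh\"auser, Boston, 1990.

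\bibitem{Gi} R.~H. Gilman, On the definition of word hyperbolic groups, {\em Math. Z.} 242 (2002), 529--541.

\bibitem{G1} S. Gou\"ezel, Local limit theorem for symmetric random walks in Gromov-hyperbolic groups, {\em J. Amer. Math. Soc.} 27 (2014), 893--928.

\bibitem{G2} S. Gou\"ezel, Martin boundary of random walks with unbounded jumps in hyperbolic groups, {\em Ann. Probab.} 43 (2015), 2374--2404.

\bibitem{GL} S. Gou\"ezel and S.~P. Lalley, Random walks on co-compact Fuchsian groups, {\em Ann. Sci. \'Ec. Norm. Sup\'er.} 46 (2013), 129--173.

\bibitem{Gr} M. Gromov, Hyperbolic groups, in {\em Essays in Group Theory}, Springer, New York, 1987, 75--263.

\bibitem{HM} D. Hume and J.~M. Mackay, Poorly connected groups, {\em Proc. Amer. Math. Soc.} 148 (2020), 4653--4664.

\bibitem{L} S.~P. Lalley, Finite range random walk on free groups and homogeneous trees, {\em Ann. Probab.} 21 (1993), 2087--2130.

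\bibitem{LL} F. Ledrappier and S. Lim, Local limit theorem in negative curvature, {\em Duke Math. J.} 170 (2021), 1585--1681.

\bibitem{O} A.~Yu. Olshanskii, On residualing homomorphisms and $G$-subgroups of hyperbolic groups, {\em Internat. J. Algebra Comput.} 3 (1993), 365--409.

\bibitem{SC} L. Saloff-Coste, Uniformly elliptic operators on Riemannian manifolds, {\em J. Differential Geom.} 36 (1992), 417--450.

\bibitem{W} W. Woess, {\em Random Walks on Infinite Graphs and Groups}, Cambridge University Press, Cambridge, 2000.
\end{thebibliography}

\end{document}
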